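\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbk}{\Bbbk}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\Sha}{\operatorname{Sha}}

\begin{document}

\title[Pairs of quadratic forms in characteristic 2]{Pairs of quadratic
forms over arbitrary fields of characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a complete system of invariants for pairs of quadratic forms over
any field of characteristic 2, with no condition on the dimension or the
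singularities. The main step is a local-global principle on the projective
line. Over an imperfect field the invariants at closed points need not
suffice, and we identify the obstruction with a Tate--Shafarevich group.
Over a global field of characteristic 2, we deduce that the Hasse principle
for isomorphism of pairs holds for pencils containing a smooth quadric,
and we show that it fails in general.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{pair} over a field $\bbk$ consists of two quadratic forms $q_0,q_1$
on the same finite-dimensional vector space $E$. An isomorphism of pairs is
a linear bijection respecting both forms. We identify the pair with the
single form $q=t_0q_0+t_1q_1$, which has a \emph{member} $q_x$ at every
point $x$ of $\bbP^1$.

In characteristic different from $2$, the classification of pairs goes back
to Weierstrass, Kronecker and Dickson. In the version of
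Waterhouse~\cite{Wat76}, a pair is determined by its minimal indices and by
finitely many quadratic forms over residue fields of closed points of
$\bbP^1$.

In characteristic $2$ there is a theory of pairs of symmetric or
alternating bilinear forms (see \cite{Wat77}, \cite{LS99}), but these no
longer determine the quadratic forms. For $\dim E$ even, Bhosle~\cite{Bho}
found a normal form when the Pfaffian has distinct roots (see also
\cite{Zhang}). For $\dim E=n=2m+1$, Dolgachev and
Duncan~\cite[Theorems 1.1 and 1.4]{DD} classified, over any field, the
\emph{regular} pairs: those whose common zero locus is smooth of
codimension $2$. Such a pair can be written as
\begin{equation}\label{eq:DD}
\sum_{i=0}^m(a_{2i}t_0+a_{2i+1}t_1)X_i^2+
\sum_{i=0}^{m-1}\bigl((t_0X_{i+1}+t_1X_i)Y_i+(r_{2i+1}t_0+r_{2i}t_1)Y_i^2\bigr).
\end{equation}
It is determined by its half-discriminant $\Delta=\sum a_it_0^{n-i}t_1^i$
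and an Artin--Schreier class built from the $r_i$.

We remove the hypotheses of regularity and odd dimension, and keep the
field arbitrary. By Kronecker's theorem for alternating forms
\cite[Theorem 3.3]{LS99}, any pair is an orthogonal sum of blocks
\eqref{eq:DD}, with $m\ge0$ and arbitrary coefficients, and a pair with
non-zero Pfaffian. The problem is to decide when two pairs are isomorphic.

From now on all rings have characteristic $2$. We write $A^{(2)}$ for the
subring of squares of a ring $A$, and $b$ for the polar form of $q$. For a
field $F$, let $W_q(F)$ be the Witt group of quadratic forms with
nondegenerate polar form, and let $[a,c]$ denote the form $aX^2+XY+cY^2$ or
its class. For $A,C\subset F$, let $[A,C]$ be the subgroup generated by the
$[a,c]$ with $a\in A$ and $c\in C$. A pair has invariants of three kinds.

\emph{The radical.} Put $S=\bbk[t_0,t_1]$. The kernel of $b$ on
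$E\otimes S$ is a graded free module, and the degrees $m_j$ of a basis are
the \emph{minimal indices}. The values of $q$ on this kernel form a graded
$S^{(2)}$-module $D\subset S$, the \emph{half-discriminant module}. For
\eqref{eq:DD} we have $D=S^{(2)}\Delta$.

\emph{Closed points.} Put $t=t_1/t_0$ and $K=\bbk(t)$. For a closed point
$x$, let $O_x$ be the completed local ring, with uniformizer $\pi$ and
fraction field $K_x$. Let $L_x$ be $E\otimes O_x$ with the form $q_0+tq_1$
(or $t^{-1}q_0+q_1$ if $x=\infty$). There is a Jordan splitting
$L_x=\rad L_x\perp J_0\perp J_1\perp\cdots$, where $\pi^{-i}b$ is a perfect
pairing on $J_i$. For $i\ge0$ put
\begin{align*}
\rho_{x,i}&=\rank J_i,\\
\fg_{x,i}&=\{q(v): v\in L_x,\ b(v,L_x)\subset\pi^iO_x\}+\pi^iO_x,\\
w_{x,i}&=[J_0\perp\dots\perp J_i]\in
W_q(K_x)/[\fg_{x,i+1},\pi^{-2i}\fg_{x,i}].
\end{align*}

\emph{The generic point.} Over $K$, the form $q_0+tq_1$ is the orthogonal
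sum of its radical and a form with nondegenerate polar form. The values on
the radical make up the $K^{(2)}$-subspace $G\subset K$ spanned by
$D(1,t)$. The other summand has a class $w\in W_q(K)/[G,K]$.

\begin{thm}\label{thm:main}
Over any field $\bbk$ of characteristic $2$, two pairs of quadratic forms
are isomorphic if and only if they have
\begin{enumerate}
\item[(a)] the same minimal indices and the same module $D$,
\item[(b)] the same $\rho_{x,i}$, $\fg_{x,i}$ and $w_{x,i}$ for all closed
points $x$ and all $i\ge0$, and
\item[(c)] the same class $w$.
\end{enumerate}
\end{thm}

Only finitely many conditions in (b) have to be checked
(Remark~\ref{rem:finite}). They reduce to linear algebra and to isometry of
quadratic forms over the residue fields (Section~\ref{sec:test}). As in
other characteristics, the classification is relative to that of single
quadratic forms over fields.

The proof rests on the next theorem, whose second part describes the data
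that occur. A \emph{quadratic bundle} is a vector bundle $V$ on $\bbP^1$
with a quadratic form $V\to\calO(1)$. Pairs are the quadratic bundles for
which $V$ is trivial.

\begin{thm}\label{thm:LG}
\textup{(1)} Two pairs satisfying \textup{(a)} are isomorphic if and only
if they are isometric over $K$ and over every $O_x$.

\textup{(2)} Let $V$ be a quadratic bundle whose radical has no summand of
positive degree. There is a pair, unique up to isomorphism, whose radical
is isometric to that of $V$ and which agrees with $V$ over $K$ and over
every $O_x$ up to hyperbolic planes $XY$.
\end{thm}

Say that two pairs are in the same \emph{genus} if they satisfy (a) and
(b). The direct analogue of Waterhouse's theorem would state that a genus
consists of a single isomorphism class. This is false, and the failure
depends only on $G$. Define
\[
\Sha(G)=\ker\Bigl(W_q(K)/[G,K]\to
\prod_xW_q(K_x)/[K_x^{(2)}G,K_x]\Bigr).
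\]

\begin{thm}\label{thm:genus}
The map $q'\mapsto w(q')-w(q)$ is a bijection from the set of isomorphism
classes in the genus of $q$ onto $\Sha(G)$. This group vanishes if
$\dim_{K^{(2)}}G\le1$ or if $\bbk$ is perfect. It is non-zero for a pair
over $\bbF_2(s)$ with $\dim_{K^{(2)}}G=2$.
\end{thm}

The dimension of $G$ is at most the corank of the generic member. Hence (c)
is redundant for pencils containing a smooth quadric, but it cannot be
dropped in general.

Over global fields of characteristic different from $2$, Waterhouse's
classification and the Hasse--Minkowski theorem give a Hasse principle for
isomorphism of pairs. In characteristic $2$ we obtain the following.

\begin{thm}\label{thm:Hasse}
Let $\bbk$ be a global field of characteristic $2$. Two pairs that become
isomorphic over every completion of $\bbk$ lie in the same genus. In
particular, they are isomorphic if $\dim_{K^{(2)}}G\le1$. Over $\bbF_2(s)$
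there are two non-isomorphic pairs in four variables that become isomorphic
over every completion.
\end{thm}

The invariants at closed points, and the arguments of
Section~\ref{sec:local}, are modelled on the theory of dyadic lattices of
O'Meara~\cite[\S93]{OM} and Sah~\cite{Sah}. The global argument uses
hyperbolic equivalence, which Kuznetsov~\cite{Kuz} studied for generically
nondegenerate quadric bundles in characteristic different from $2$. It also
uses modifications of a lattice at one point, as in Kneser's method of
neighbours~\cite{Kne}.

Section~\ref{sec:prelims} collects facts about forms over fields, and
Section~\ref{sec:local} treats a single closed point.
Theorem~\ref{thm:LG} is proved in Section~\ref{sec:bundles}.
Theorem~\ref{thm:main} and the first two assertions of
Theorem~\ref{thm:genus} are proved in Section~\ref{sec:isos}.
Section~\ref{sec:global} contains the proof of Theorem~\ref{thm:Hasse} and
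the example with $\Sha(G)\ne0$.

\section{Preliminaries on quadratic forms}\label{sec:prelims}

The polar form $b$ is always alternating. Its kernel is the \emph{radical},
and $q$ is \emph{nonsingular} if $b$ is a perfect pairing. A
\emph{Lagrangian} of a perfect alternating form is a direct summand of half
rank on which the form vanishes. Over a local ring, a basis of a Lagrangian
extends to a symplectic basis, and symplectic bases lift from the residue
field.

We use the following facts over a field $F$; see \cite[\S\S7, 8, 13]{EKM}.
Nonsingular forms cancel from orthogonal sums. A nonsingular form has class
$0$ exactly when it is hyperbolic, and $W_q(F)$ is killed by $2$. The symbol
$[a,c]$ is symmetric and biadditive, and $[\lambda^2a,c]=[a,\lambda^2c]$.
The Arf invariant is a homomorphism $W_q(F)\to F/\wp(F)$ sending $[a,c]$ to
$ac$, where $\wp(\lambda)=\lambda^2+\lambda$.

\subsection{The radical}

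\begin{lem}\label{lem:radical}
Let $A$ be a field, a discrete valuation ring, or the graded ring $S$. Let
$R,R'$ be isomorphic (graded) free $A$-modules of finite rank carrying
quadratic forms with zero polar form. In the graded case, assume the forms
take degree $d$ to degree $2d+1$. If the forms have the same set of values,
then they are isometric.
\end{lem}

\begin{proof}
The map $q:R\to q(R)$ is $A$-linear if $\lambda\in A$ acts on the target by
$\lambda^2$. Lift a minimal (homogeneous) system of generators
$a_1,\dots,a_p$ of $q(R)$ to $v_1,\dots,v_p\in R$. These vectors are
independent modulo the maximal (irrelevant) ideal, so they extend to a
basis. After subtracting combinations of the $v_j$, we may assume that $q$
vanishes on the other basis vectors. Do the same in $R'$, with the same
$a_j$. The degrees of the $v_j$ are fixed by the $a_j$, so the remaining
degrees also agree.
\end{proof}

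Over a field or a discrete valuation ring, the radical is an orthogonal
direct summand. Therefore \emph{an isometry $V\to V'$ can be altered so as
to restrict to any prescribed isometry $\rad V\to\rad V'$}.

\subsection{Split forms}
Let $\Lambda$ be an $F^{(2)}$-vector space and $\tau:F\to\Lambda$ an
$F^{(2)}$-linear map. A \emph{$\Lambda$-form} is an $F$-space $M$ with a
nondegenerate alternating form $b$ and a map $q:M\to\Lambda$ such that
\[
q(\lambda v)=\lambda^2q(v),\qquad q(u+v)=q(u)+q(v)+\tau(b(u,v)).
\]
It is \emph{split} if $q$ vanishes on a Lagrangian.

\begin{lem}\label{lem:split}
If $M\perp M'$ and $M'$ are split, then so is $M$.
\end{lem}

\begin{proof}
Let $I\subset M\perp M'$ and $I'\subset M'$ be Lagrangians on which $q$
vanishes. The space $I\cap(M\oplus I')=(I+I')^\perp$ has dimension
$\frac12\dim M+\dim(I\cap I')$. Its projection to $M$ has kernel
$I\cap I'$. So the image has dimension $\frac12\dim M$, and both $b$ and $q$
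vanish on it.
\end{proof}

\begin{lem}\label{lem:field}
Let $G\subset F$ be an $F^{(2)}$-subspace and let $\varphi,\varphi'$ be
nonsingular forms.
\begin{enumerate}
\item $[\varphi]\in[G,F]$ if and only if $\varphi$ has a Lagrangian on which
its values lie in $G$.
\item Let $R$ have zero polar form and set of values $G$. Then
$R\perp\varphi\cong R\perp\varphi'$ if and only if
$\dim\varphi=\dim\varphi'$ and $[\varphi]+[\varphi']\in[G,F]$.
\item If $\dim_{F^{(2)}}G\le1$, there is an endomorphism $\theta$ of
$W_q(F)$ with kernel $[G,F]$, compatible with extension of scalars.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given such a Lagrangian, extend a basis of it to a symplectic basis.
Conversely, suppose that $[\varphi]=[\psi]$, where $\psi$ is an orthogonal
sum of forms $[a,c]$ with $a\in G$. Both $\varphi\perp\psi$ and $\psi$ are
split as $F/G$-forms, so Lemma~\ref{lem:split} applies.

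(2) Changing the complement of the radical adds to $\varphi$ a form
$\delta$ with zero polar form and values in $G$. The diagonal of
$\varphi\perp(\varphi+\delta)$ is a Lagrangian as in (1). Conversely, choose
$\psi$ as above with $\varphi\perp\psi\cong\varphi'\perp[0,0]^{\perp r}$.
For $a\in G$, adding a vector of $R$ of value $a$ to the first basis vector
of $[a,c]$ gives $R\perp[a,c]\cong R\perp[0,c]\cong R\perp[0,0]$. Now cancel
the hyperbolic planes.

(3) If $G=0$, take the identity. If $G=F^{(2)}a$ with $a\neq0$, put
$\theta(\varphi)=[\varphi]+[a,\Arf(\varphi)/a]$. This is well defined
because the substitution $X\mapsto X+\lambda Y/a$ turns $[a,c/a]$ into
$[a,(c+\wp(\lambda))/a]$. The kernel consists of the classes $[a,c]$, and
these make up $[G,F]$.
\end{proof}

\subsection{Reflections}
If $q(y)\ne0$, let $\sigma_y(v)=v+b(v,y)y/q(y)$ be the reflection in $y$. We
need the Cartan--Dieudonn\'e theorem with an arbitrary radical.

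\begin{lem}\label{lem:CD}
Let $V$ be a quadratic space over an infinite field. Every isometry
$\gamma$ of $V$ that is the identity on $\rad V$ is a product of
reflections.
\end{lem}

\begin{proof}
We may assume $b\ne0$. Choose $u\notin\rad V$ with $q(u)\ne0$, and a flag
$\rad V=V_0\subset\dots\subset V_{r-1}=u^\perp\subset V_r=V$ with
one-dimensional steps. Suppose that $\gamma$ fixes $V_j$ pointwise, where
$j<r$, and take $v\in V_{j+1}\setminus V_j$. The vector $y=\gamma v+v$ lies
in $V_j^\perp$, and $q(y)=b(\gamma v,v)=b(\gamma v,y)$. If this is non-zero,
then $\sigma_y\gamma$ fixes $V_{j+1}$ pointwise.

Otherwise choose $z\in V_j^\perp$ with $q(z)b(z,v)b(z,\gamma v)\ne0$. This
is possible because $u\in V_j^\perp$ and neither $v$ nor $\gamma v$ lies in
$V_j^{\perp\perp}=V_j$. Then $\sigma_z\gamma$ fixes $V_j$ pointwise and
$b(\sigma_z\gamma v,v)\ne0$, so we are in the first case. Conclude by
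induction on $j$.
\end{proof}

\section{Local invariants}\label{sec:local}

In this section $O$ is a complete discrete valuation ring with uniformizer
$\pi$, fraction field $F$ and residue field $\kappa$. We give full proofs,
since $\kappa$ may be imperfect and our lattices have radicals.

\subsection{Jordan splittings}
A \emph{lattice} is a free $O$-module $L$ of finite rank with a quadratic
form $q:L\to O$. If $\rad L=0$, we write $[L]$ for the class of
$L\otimes F$. A lattice is \emph{$i$-modular} if $\pi^{-i}b$ is a perfect
pairing. Let $P_i(a,c)$ be the plane $aX^2+\pi^iXY+cY^2$, whose class is
$[a,\pi^{-2i}c]$, and put $H_i=P_i(0,0)$.

Let $L^i=\{v\in L:b(v,L)\subset\pi^iO\}$. If $e,f\in L^i$ and
$b(e,f)\in\pi^iO^\times$, then $Oe+Of$ is an orthogonal summand of $L$.
Splitting off such planes gives a Jordan splitting
$L=\rad L\perp J_0\perp J_1\perp\cdots$ with $J_i$ being $i$-modular. The
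ranks $\rho_i$ of the $J_i$ are fixed by the elementary divisors of $b$, and
\begin{equation}\label{eq:Li}
L^i=\rad L\oplus\bigoplus\nolimits_j\pi^{\max(0,i-j)}J_j.
\end{equation}
Put $\fg_i=q(L^i)+\pi^iO$ and $\fg_\infty=q(\rad L)$. These are
$O^{(2)}$-modules, they are additive in orthogonal sums, and
\[
\fg_\infty\subset\fg_{i+1}\subset\fg_i,\qquad\pi^2\fg_i\subset\fg_{i+1}.
\]

\begin{lem}\label{lem:cancel}
\textup{(1)} If $H_i\perp L\cong H_i\perp L'$, then $L\cong L'$.

\textup{(2)} If $a\in\fg_\infty(L)$ and $c\in\fg_i(L)$, then
$L\perp P_i(a,c)\cong L\perp H_i$.
\end{lem}

\begin{proof}
(1) Let $M$ be the common lattice, and let $e,f$ and $e',f'$ be the standard
bases of the two planes. Call two isotropic vectors $u,v\in M^i$ adjacent
if $b(u,v)\in\pi^iO^\times$. In that case $u^\perp/Ou\cong v^\perp/Ov$,
since both are isometric to the complement of $Ou+Ov$. As
$L\cong e^\perp/Oe$ and $L'\cong e'^\perp/Oe'$, it suffices to join $e$ to
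$e'$ by a chain of adjacent vectors. This is clear unless $b(e,e')$,
$b(f,e')$ and $b(e,f')$ all lie in $\pi^{i+1}O$. In the remaining case
\[
f+f'+\frac{b(f,f')}{b(f+f',e)}\,e
\]
is isotropic and adjacent to both $e$ and $e'$.

(2) Let $e,f$ be the basis of the plane. Adding a vector of $\rad L$ to $e$
reduces us to $a=0$. Write $c=q(y)+\pi^i\lambda$ with $y\in L^i$. Then $e$
and $f+y+\lambda e$ span an orthogonal summand $H_i$, whose complement is
isometric to $e^\perp/Oe\cong L$.
\end{proof}

\subsection{Residue forms}
Fix $L$ and put $N_i=[\fg_{i+1},\pi^{-2i}\fg_i]\subset W_q(F)$. An
$i$-modular lattice $M$ is \emph{admissible} if $q(M)\subset\fg_i$. By
\eqref{eq:Li}, it then satisfies $\fg_j(M)\subset\fg_j$ for all $j$. The
Jordan components of $L$ are admissible.

Let $\Lambda_i=\fg_i/\fg_{i+1}$, and define $\tau:\kappa\to\Lambda_i$ by
$\lambda\mapsto\pi^i\lambda$. If $M$ is admissible, the reductions of
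$\pi^{-i}b$ and $q$ make $\bar M=M/\pi M$ a $\Lambda_i$-form over $\kappa$.

\begin{lem}\label{lem:residue}
An admissible $i$-modular lattice $M$ has $[M]\in N_i$ if and only if
$\bar M$ is split.
\end{lem}

\begin{proof}
If $\bar M$ is split, lift a symplectic basis whose first half spans a
splitting Lagrangian. This writes $M$ as a sum of planes $P_i(a,c)$ with
$a\in\fg_{i+1}$ and $c\in\fg_i$, so $[M]\in N_i$. Conversely, if
$[M]\in N_i$, then $[M]=[M']$ for such a sum of planes $M'$, and $\bar M'$
is split. The space $(M\perp M')\otimes F$ has a Lagrangian on which $q$
vanishes. Intersecting it with the lattice and reducing, we see that
$\bar M\perp\bar M'$ is split. Apply Lemma~\ref{lem:split}.
\end{proof}

\begin{lem}\label{lem:welldef}
The class $w_i$ of $J_0\perp\dots\perp J_i$ in $W_q(F)/N_i$ does not depend
on the Jordan splitting.
\end{lem}

\begin{proof}
Let $L=A\perp B=A'\perp B'$ come from two splittings, where $A$ and $A'$
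collect the components of index at most $i$. By \eqref{eq:Li},
$B+\pi L=L^{i+1}+\pi L=B'+\pi L$. Hence the projection $A'\to A$ along $B$
is bijective, and $A'$ is the graph of a linear map $A\to B\subset L^{i+1}$.
Thus $A'\cong(A,q+\delta)$, where $\delta$ has values in $\fg_{i+1}$ and
polar form divisible by $\pi^{i+1}$. The form
\[
q(u+v)+(q+\delta)(v)=q(u)+b(u,v)+\delta(v)
\]
on $(A\oplus A)\otimes F$ has class $[A]+[A']$. Since $\pi^{-i}b$ pairs
$A^i$ with $A$ perfectly, its restriction to $M=A^i\oplus A$ is $i$-modular
and admissible. The image of $0\oplus A$ splits $\bar M$, so
$[A]+[A']\in N_i$.
\end{proof}

\subsection{Isometries of lattices}

\begin{prop}\label{prop:local}
Let $L,L'$ be lattices with the same rank and the same $\rho_i$. Choose
$\nu\ge0$ such that $\rho_i=0$ for $i>\nu$. Then $L\cong L'$ if and only if
they have the same $\fg_\infty$, and the same $\fg_i$ and $w_i$ for
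$0\le i\le2\nu$.
\end{prop}

\begin{proof}
The conditions are necessary by Lemma~\ref{lem:welldef}. Assume that they
hold, and put $h=2\nu$. By \eqref{eq:Li} we have $\fg_i=\fg_\infty+\pi^iO$
for $i\ge h$, so all the $\fg_i$ agree. Hensel's lemma gives
$[\pi^{h+1}O,\pi^{-h}O]=0$, and
$[\pi^{h+1}O,\pi^{-2h}\fg_\infty]=[\fg_\infty,\pi^{1-h}O]$. Therefore
\begin{equation}\label{eq:top}
N_h=[\fg_\infty,\pi^{-2h}\fg_h].
\end{equation}

Let $P$ be an orthogonal sum of admissible modular lattices, and let $H(P)$
be the sum of planes $H_i$ with the same ranks $\rho_i$ as $P$. Call $P$
\emph{negligible} if $Y\perp P\cong Y\perp H(P)$ for every lattice $Y$ with
$\fg_i(Y)=\fg_i$ for $0\le i\le\infty$. Adding $P$ to $Y$ does not change
these modules. So sums of negligible lattices are negligible. By
Lemma~\ref{lem:cancel}(1), if $P\perp P'$ and $P'$ are negligible, then so
is $P$. The following lattices are negligible.
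\begin{enumerate}
\item[(i)] $P_i(a,c)$ with $a\in\fg_\infty$ and $c\in\fg_i$. This is
Lemma~\ref{lem:cancel}(2).
\item[(ii)] An admissible $i$-modular lattice of class $0$. It has a
Lagrangian on which $q$ vanishes, so it is a sum of planes $P_i(0,c)$ with
$c\in\fg_i$.
\item[(iii)] $T=P_i(a,c)\perp P_{i+1}(a,\pi^2c)$ with $a\in\fg_{i+1}$ and
$c\in\fg_i$. The two planes have the same class, so $[T]=0$. If $e,f$ and
$e',f'$ are their bases, then $e+e'$ and $f$ span a summand $P_i(0,c)$. Its
complement is $(i+1)$-modular of class $0$, and is admissible because it
lies in $T^{i+1}$. Now use (ii).
\end{enumerate}

Write $L=\rad L\perp J$ and $L'=\rad L'\perp J'$, and put $P=J\perp J'$. Let
$u_i$ be the class of the sum of the Jordan components of $P$ of index at
most $i$. By hypothesis $u_i\in N_i$ for $i\le h$. Adding a lattice (iii) to
$P$ changes $u_i$ by $[a,\pi^{-2i}c]$ and changes no other $u_j$. In this way
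we make $u_i=0$ for all $i<h$. By \eqref{eq:top}, adding lattices (i) of
index $h$ makes $u_h=0$ as well. All Jordan components of the resulting
lattice are of type (ii). It follows that $P$ is negligible.

By (ii), $J'\perp J'$ is also negligible, and $H(J'\perp J')=H(P)$. The
radicals of $L$ and $L'$ are isometric by Lemma~\ref{lem:radical}. Hence
\[
L\perp H(P)\cong L\perp J'\perp J'\cong L'\perp P\cong L'\perp H(P),
\]
and Lemma~\ref{lem:cancel}(1) finishes the proof.
\end{proof}

\subsection{Reduction to the residue field}\label{sec:test}
Suppose that $L$ and $L'$ have the same $\rho_i$ and $\fg_i$. Their classes
$w_i$ can be compared one after another, as follows. Put
$M_0=J_0\perp J'_0$. If $\bar M_{i-1}$ is split, let $M_{i-1}^\flat$ be the
inverse image in $M_{i-1}$ of a splitting Lagrangian. For a symplectic basis
$e_j,f_j$ as in the proof of Lemma~\ref{lem:residue}, it is spanned by the
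$e_j$ and $\pi f_j$. So it is $i$-modular and admissible. Put
$M_i=J_i\perp J_i'\perp M_{i-1}^\flat$. Then $[M_i]$ represents
$w_i(L)+w_i(L')$, and therefore $w_i(L)=w_i(L')$ if and only if $\bar M_i$ is
split.

To test this, put $G_i=\ker\tau\subset\kappa$. This is a finite-dimensional
$\kappa^{(2)}$-space, since $\fg_{i+1}/\pi^{i+1}O$ is finitely generated. Let
$Z$ be the subspace of $\bar M_i$ on which $q$ takes values in
$\tau(\kappa)$.

\begin{lem}\label{lem:test}
The form $\bar M_i$ is split if and only if
\begin{enumerate}
\item $Z^\perp\subset Z$ and $q(Z^\perp)=0$, and
\item $[\varphi]\in[G_i,\kappa]$, where $\varphi$ is any nonsingular form
over $\kappa$ lifting the $\kappa/G_i$-form $Z/Z^\perp$.
\end{enumerate}
\end{lem}

\begin{proof}
A splitting Lagrangian lies in $Z$, so it contains $Z^\perp$. This gives
(1). When (1) holds, $q$ descends to $Z/Z^\perp$, and the splitting
Lagrangians of $\bar M_i$ correspond to those of $Z/Z^\perp$. A lift
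$\varphi$ is obtained by lifting the values on a symplectic basis. Apply
Lemma~\ref{lem:field}(1).
\end{proof}

Condition (1) is linear algebra. By Lemma~\ref{lem:field}(2), condition (2)
asserts that two quadratic forms over $\kappa$ are isometric.

\section{Quadratic bundles on the projective line}\label{sec:bundles}

The radical $R$ of a quadratic bundle $V$ is the kernel of
$b:V\to V^\vee(1)$. It is a subbundle. We write $V_K$ for the generic fibre
and $V_x$ for the completed stalk at $x$. The bundle is determined by $V_K$
and the $V_x$, and finitely many of the $V_x$ may be replaced by arbitrary
full lattices in $V_K\otimes K_x$ on which $q$ is integral. We trivialize
$\calO(1)$ by $t_0$, except at $\infty$, where we use $t_1$. The resulting
rescaling at $\infty$ is harmless, since
$\lambda\cdot[a,c]\cong[\lambda a,c/\lambda]$.

For a pair, $V=E\otimes\calO$ and $R=\bigoplus\calO(-m_j)$. By
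Lemma~\ref{lem:radical}, condition (a) says exactly that the radicals of the
two pairs are isometric. The cokernel of $V/R\to(V/R)^\vee(1)$ has length
$\rank(V/R)-2\sum m_j$ over $\bbk$, which gives
\begin{equation}\label{eq:dim}
\dim E=\sum_j(2m_j+1)+\sum_x\deg(x)\sum_i i\rho_{x,i}.
\end{equation}

\subsection{Hyperbolic equivalence}
A line subbundle $\ell\subset V$ is \emph{unimodular isotropic} if
$q|_\ell=0$ and the map $V\to\ell^\vee(1)$ induced by $b$ is surjective. The
quadratic bundle $\ell^\perp/\ell$ is the \emph{reduction} of $V$ along
$\ell$. Locally, $V$ is the sum of its reduction and a hyperbolic plane. In
particular the natural map between their radicals is an isometry. Following
\cite{Kuz}, we call the equivalence relation generated by reductions and
isometries \emph{hyperbolic equivalence}.

\begin{prop}\label{prop:push}
Hyperbolically equivalent pairs are isomorphic.
\end{prop}

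\begin{proof}
We attach a pair to every quadratic bundle $V$. Let $C(V)$ be the complex
$b:V(-2)\to V^\vee(-1)$ in degrees $0$ and $1$, and put
$\Phi(V)=\mathbb H^1(\bbP^1,C(V))$. Let $U_j=\{t_j\ne0\}$ and
$U=U_0\cap U_1$. A \v Cech cocycle is a triple $(v,\xi_0,\xi_1)$, where $v$
is a section of $V(-2)$ on $U$, each $\xi_j$ is a section of $V^\vee(-1)$ on
$U_j$, and $b(v,\cdot)=\xi_0+\xi_1$. Define
\[
Q(v,\xi_0,\xi_1)=q(v)+\xi_0(v)\in H^1(\bbP^1,\calO(-3)).
\]
This is symmetric in the two indices because $b(v,v)=0$. Adding a coboundary
$(v_0,b(v_0,\cdot),0)$, with $v_0$ regular on $U_0$, changes
$q(v)+\xi_0(v)$ by $q(v_0)+\xi_0(v_0)$, which is regular on $U_0$. The same
holds for $U_1$. So $Q$ is a quadratic map on $\Phi(V)$. Its coordinates in
the basis $t_0^{-1}t_1^{-2}$, $t_0^{-2}t_1^{-1}$ form a pair.

Suppose $V=E\otimes\calO$, and let $b_j$ be the polar form of $q_j$. Then
$V^\vee(-1)$ has no cohomology, so $\Phi(V)=H^1(V(-2))=E$. A vector $e$ is
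represented by $(e/t_0t_1,\ b_1(e,\cdot)/t_0,\ b_0(e,\cdot)/t_1)$, on which
\[
Q=q_0(e)\,t_0^{-1}t_1^{-2}+q_1(e)\,t_0^{-2}t_1^{-1}.
\]
Thus $\Phi(V)$ is the original pair.

Now let $\ell\subset V$ be unimodular isotropic, and consider the subcomplex
$C'=[\ell^\perp(-2)\to(V/\ell)^\vee(-1)]$ of $C(V)$. The quotient is
$[(V/\ell^\perp)(-2)\to\ell^\vee(-1)]$, which is acyclic. Moreover $C'$
surjects onto $C(\ell^\perp/\ell)$ with acyclic kernel
$[\ell(-2)\to(V/\ell^\perp)^\vee(-1)]$. On a cocycle of $C'$, the formula
for $Q$ has the same value whether it is computed in $V$ or in
$\ell^\perp/\ell$. Hence $\Phi(V)\cong\Phi(\ell^\perp/\ell)$ as pairs.
\end{proof}

\subsection{The local-global principle}

\begin{lem}\label{lem:modify}
Let $x$ be a closed point and let $y\in V_K$ satisfy $q(y)\ne0$. Let $V'$ be
obtained from $V$ by replacing $V_x$ with $\sigma_yV_x$. Then $V'$ is
hyperbolically equivalent to $V$.
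\end{lem}

\begin{proof}
After rescaling, $y$ is a global section of $V(d)$ for some $d$. Factor the
binary form $q(y)$, of degree $2d+1$, as $h_1h_2$, where $h_1$ has no zero
other than $x$ and $h_2(x)\ne0$. Let $d_j=\deg h_j$, and consider
\[
M=V\oplus\calO(d_1-d)\oplus\calO(d_2-d),\qquad
q(v,\alpha,\beta)=q(v)+\alpha\beta.
\]
Its reduction along the second summand is $V$. Let $\ell\subset M$ be the
image of $(y,h_1,h_2):\calO(-d)\to M$. It is isotropic, and it is a
unimodular subbundle because $h_1$ and $h_2$ have no common zero. The maps
\[
\iota_1(v)=\bigl(v,0,b(y,v)/h_1\bigr),\qquad
\iota_2(v)=\bigl(v,b(y,v)/h_2,0\bigr)
\]
are isometries $V\to\ell^\perp/\ell$ away from $x$ and near $x$,
respectively. At the generic point,
\[
\iota_2(v)+\frac{b(y,v)}{q(y)}(y,h_1,h_2)=\iota_1(\sigma_yv).
\]
So $\iota_1$ identifies $V'$ with $\ell^\perp/\ell$.
\end{proof}

\begin{prop}\label{prop:LG}
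Two quadratic bundles $V,V'$ with isometric radicals, isometric generic
fibres, and isometric completed stalks at all closed points are
hyperbolically equivalent.
\end{prop}

\begin{proof}
Fix an isometry of the radicals, and identify $V_K$ with $V'_K$ by an
isometry extending it. Then $V$ and $V'$ have the same radical $R$, and
$V_x=V'_x$ for almost all $x$. At each remaining point choose an isometry
$V_x\to V'_x$ that is the identity on $R_x$. By Lemma~\ref{lem:CD}, its
extension to $V_K\otimes K_x$ is a product of reflections, so
\[
V'_x=\sigma_{y_1}\cdots\sigma_{y_p}V_x .
\]
The reflection $\sigma_y$ depends continuously on $y$, and the stabilizer of
a lattice is open. We may therefore take all $y_j$ in the dense subset
$V_K$. Finitely many applications of Lemma~\ref{lem:modify} now lead from
$V$ to $V'$.
\end{proof}

\subsection{Existence of pairs}

\begin{prop}\label{prop:exist}
A quadratic bundle $V$ whose radical has no summand of positive degree is
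hyperbolically equivalent to a pair.
\end{prop}

\begin{proof}
Suppose that $y\in\Gamma(U,V(-1))$ represents a non-zero class in
$H^1(V(-1))$. Give $V\oplus\calO\oplus\calO(1)$ the form $q(v)+\alpha\beta$.
Glue its restrictions to $U_0$ and $U_1$ by the Eichler transformation
\[
(v,\alpha,\beta)\mapsto(v+\beta y,\ \alpha+b(v,y)+\beta q(y),\ \beta),
\]
which is an isometry over $U$. In the resulting quadratic bundle $M$, the
$\alpha$-axis $\ell\cong\calO$ is unimodular isotropic, with reduction $V$.
The quotient $M/\ell$ is the extension of $\calO(1)$ by $V$ with class $y$.
Hence $H^1(M(-1))\cong H^1(V(-1))/\bbk y$.

Repeating this step, we may assume $H^1(V(-1))=0$. Then $V=V_0\oplus V_+$,
where $V_0$ is trivial and $V_+$ is a sum of line bundles of positive
degree. For reasons of degree, $q$ vanishes on $V_+$, and a summand of
degree at least $2$ lies in the radical. By hypothesis the radical contains
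no line bundle of positive degree. So every summand $\ell$ of $V_+$ is
$\calO(1)$, and the map $V\to\ell^\vee(1)=\calO$ is non-zero. This map
vanishes on $V_+$, so it is surjective on $V_0$. Reduction along $\ell$
removes one summand from each of $V_0$ and $V_+$. Continue until $V_+=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LG}]
Part (1) follows from Propositions~\ref{prop:LG} and~\ref{prop:push}.
Existence in (2) follows from Proposition~\ref{prop:exist}. Two pairs as in
(2) have the same minimal indices and the same $\rho_{x,i}$ for $i>0$. So
they have the same dimension, by \eqref{eq:dim}. After cancelling hyperbolic
planes (Lemma~\ref{lem:cancel}), they are isometric over $K$ and over every
$O_x$. Now apply (1).
\end{proof}

\section{Isomorphisms of pairs}\label{sec:isos}

\subsection{The complete system of invariants}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The classes $w$ and $w_{x,i}$ are invariants, by Lemmas~\ref{lem:field}(2)
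and~\ref{lem:welldef}. Conversely, assume (a) and (b). The two pairs have the
same dimension and isometric radicals. In particular $\fg_\infty(L_x)$ is the
same for both. By Proposition~\ref{prop:local}, they are isometric over
every $O_x$. If (c) also holds, they are isometric over $K$ by
Lemma~\ref{lem:field}(2). Theorem~\ref{thm:LG}(1) completes the proof.
\end{proof}

Note that two pairs are thus in the same genus exactly when they satisfy (a)
and are isometric over every $O_x$.

\begin{lem}\label{lem:good}
Fix a pair. For all but finitely many $x$, the following holds: a
nonsingular $O_x$-lattice $M$ with $[M]\in[K_x^{(2)}G,K_x]$ is a sum of
planes $P_0(a,c)$ with $a\in\fg_\infty(L_x)$.
\end{lem}

\begin{proof}
The ring $\bbk[t]$ is a free module over the principal ideal domain
$\bbk[t]^{(2)}$. The finitely generated submodule $D_1=D(1,t)$ lies in a
direct summand of finite rank, which then contains $G\cap\bbk[t]$. Hence
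$h^2(G\cap\bbk[t])\subset D_1$ for some non-zero $h\in\bbk[t]$. Let
$x\ne\infty$ satisfy $h(x)\ne0$. We have $\fg_\infty=O_x^{(2)}D_1$, and we
claim that $O_x\cap K_x^{(2)}G=\fg_\infty$.

Suppose $a=\sum\lambda_j^2a_j\in O_x$, with $a_j\in D_1$ and
$\lambda_j\in K_x$. Choose $\mu_j\in K$ with $\lambda_j+\mu_j\in O_x$, and
put $a'=\sum\mu_j^2a_j$. Then $a+a'\in\fg_\infty$ and $a'\in G\cap O_x$.
There is a polynomial $h_1$ with $h_1(x)\ne0$ and $h_1^2a'\in\bbk[t]$. Thus
$(hh_1)^2a'\in D_1$, and the claim follows.

By Lemma~\ref{lem:field}(1), $M\otimes K_x$ has a Lagrangian with values in
$K_x^{(2)}G$. Its intersection with $M$ has values in $\fg_\infty$. Extend a
basis of this intersection to a symplectic basis of $M$.
\end{proof}

\begin{remark}\label{rem:finite}
Let two pairs of the same dimension satisfy (a) and (c). At almost every
$x$, the conclusion of Lemma~\ref{lem:good} holds and both pairs have
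$\rho_{x,i}=0$ for $i>0$. At such a point, the lemma applied to
$J_0\perp J_0'$ shows that the classes $w_{x,0}$ agree. So (b) holds there,
by Proposition~\ref{prop:local} with $\nu=0$. At each of the other points,
the same proposition leaves only finitely many indices $i$ to examine.
\end{remark}

\begin{remark}
Suppose that the corank of the members is constant, as it is for sums of
blocks \eqref{eq:DD}. Then we may take $\nu=0$ everywhere. By
Lemmas~\ref{lem:residue} and~\ref{lem:field}, the class $w_{x,0}$ records the
isometry class of $q_x$. Such a pair is therefore determined by its minimal
indices, the module $D$, and its members at all points of $\bbP^1$,
including the generic point. For a regular pair, the Arf invariants of the
nonsingular parts of the members at the zeros of $\Delta$ give the
$r$-invariant of Dolgachev and Duncan \cite[\S6]{DD}.
\end{remark}

\subsection{The genus}

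\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Pairs in one genus are isometric over every $K_x$. So the map has values in
$\Sha(G)$, by Lemma~\ref{lem:field}(2). It is injective by
Theorem~\ref{thm:main}.

For surjectivity, let $\varphi$ be a nonsingular form of dimension $2r$ over
$K$ that represents an element of $\Sha(G)$. Choose a quadratic bundle $M$
with generic fibre $\varphi$. It is nonsingular at almost all points. Let
$V$ be the bundle of the pair $q$, and put $V'=V\perp M$. By
Lemmas~\ref{lem:good} and~\ref{lem:cancel}(2),
\begin{equation}\label{eq:stable}
V'_x\cong V_x\perp H_0^{\perp r}
\end{equation}
for almost all $x$. At each remaining point, Lemma~\ref{lem:field}(2) gives
an isometry $(V_x\perp H_0^{\perp r})\otimes K_x\to V'_K\otimes K_x$, which
we may take to be the identity on the radical. Replace $V'_x$ by the image of
$V_x\perp H_0^{\perp r}$. Now \eqref{eq:stable} holds everywhere, while $V'$
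still has the radical of $V$ and the generic fibre $V_K\perp\varphi$.

Let $q'$ be a pair hyperbolically equivalent to $V'$. It has the same
dimension as $q$, by \eqref{eq:dim}. By Lemma~\ref{lem:cancel}(1) it lies in
the genus of $q$, and $w(q')=w(q)+[\varphi]$.

Next we show that $\Sha(0)=0$ (compare \cite{AJ}). If $\varphi$ is hyperbolic
over every $K_x$, we can modify $M$ at finitely many points so that it is
nonsingular everywhere. By Proposition~\ref{prop:exist} and \eqref{eq:dim},
it is then hyperbolically equivalent to the pair of dimension $0$. Hence
$\varphi$ is hyperbolic.

If $\dim_{K^{(2)}}G\le1$, the map $\theta$ of Lemma~\ref{lem:field}(3) embeds
$\Sha(G)$ in $\Sha(0)=0$. If $\bbk$ is perfect, then $[K:K^{(2)}]=2$. So
either $\dim_{K^{(2)}}G\le1$, or $G=K$ and $[G,K]=W_q(K)$. The last assertion
is proved in Example~\ref{ex:main}.
\end{proof}

\section{Applications to global fields}\label{sec:global}

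We use the Hasse--Minkowski theorem in characteristic $2$ \cite{Pol}: a
nonsingular form over a global field that is hyperbolic over every
completion is hyperbolic. We also recall that a global field $\kappa$ of
characteristic $2$ has $[\kappa:\kappa^{(2)}]=2$, and that for every
completion $\kappa'$ the multiplication map
\begin{equation}\label{eq:sep}
\kappa\otimes_{\kappa^{(2)}}\kappa'^{(2)}\to\kappa'
\end{equation}
is bijective.

\begin{proof}[Proof of Theorem~\ref{thm:Hasse}]
Suppose that two pairs are isomorphic over every completion $\bbk_v$.
Minimal indices do not change under field extension. Each graded piece of $D$
is a $\bbk^{(2)}$-space. By \eqref{eq:sep}, passing to $\bbk_v$ tensors it
with $\bbk_v^{(2)}$. So (a) holds.

Fix a closed point $x$ with residue field $\kappa$, and put $O=O_x$. The
algebra $\kappa\otimes_\bbk\bbk_v$ is the product of the completions of
$\kappa$ above $v$. Each completion $\kappa'$ of $\kappa$ is thus the residue
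field of a point above $x$, whose completed local ring $O'$ again has
uniformizer $\pi$. The ranks $\rho_{x,i}$ are unchanged by passing to $O'$.
Filtering by powers of $\pi$ and using \eqref{eq:sep}, we find that
\[
(O/\pi^jO)\otimes_{O^{(2)}}O'^{(2)}\to O'/\pi^jO'
\]
is bijective for all $j$. The extension $O^{(2)}\subset O'^{(2)}$ is
faithfully flat. For $j\ge i$, it carries $\fg_i/\pi^jO$ to the corresponding
module over $O'$. Hence the two pairs have the same $\fg_{x,i}$. Moreover
$\Lambda_i$, $\tau$, $G_i$ and the space $Z$ of Section~\ref{sec:test} are
compatible with the extension.

We compare the $w_{x,i}$ by induction on $i$. Assume they agree for smaller
indices, so that $M_i$ is defined. The lattices are isometric over each $O'$,
so $\bar M_i$ becomes split over each $\kappa'$. Condition (1) of
Lemma~\ref{lem:test} descends to $\kappa$. Condition (2) is automatic if
$G_i=\kappa$. Otherwise $\dim_{\kappa^{(2)}}G_i\le1$. Then the class
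$\theta(\varphi)$ of Lemma~\ref{lem:field}(3) vanishes over every $\kappa'$,
and hence over $\kappa$. Thus $\bar M_i$ is split, which proves (b).

The second assertion now follows from Theorem~\ref{thm:genus}. The third is
the following example.
\end{proof}

\begin{example}\label{ex:main}
Let $\bbk=\bbF_2(s)$, $\beta=s^4+s$ and $a=s\beta^4$. For $r\in\bbk$, let
$q^r$ be the pair
\[
q_0=Z^2+aX_0^2+X_1Y+rY^2,\qquad q_1=X_1^2+X_0Y.
\]
Its minimal indices are $0$ and $1$, and $D$ is generated by $t_0$ and
$at_0^3+t_1^3$. So $G$ has basis $1$, $a+t^3$. We show that $q^0$ and $q^s$
are isomorphic over every $\bbk_v$ but not over $\bbk$. By the first assertion
of Theorem~\ref{thm:Hasse}, they then lie in one genus, and $\Sha(G)\ne0$.

Let $F$ be $\bbk$ or one of its completions. Consider the equation
\begin{equation}\label{eq:torsor}
\zeta^2+a\xi^4+\xi=s,
\end{equation}
which defines a torsor under one of Russell's forms of the additive
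group~\cite{Rus}. If it has a solution in $F$, then the substitution
\[
(X_0,X_1,Z)\mapsto(X_0+\xi^2Y,\ X_1+\xi Y,\ Z+\zeta Y)
\]
turns $q^s$ into $q^0$. Conversely, $q^0$ has a non-trivial common zero, so
if $q^s\cong q^0$ over $F$, then $q^s$ has one too. Since $a$ is not a
square, this zero has $Y\ne0$, and it gives a solution of \eqref{eq:torsor}.
The kernel of $d/ds$ on $F$ is $F^{(2)}$. Therefore $q^s\cong q^0$ over $F$
if and only if
\begin{equation}\label{eq:diff}
\xi'+\beta^4\xi^4=1
\end{equation}
has a solution in $F$, where $\xi'=d\xi/ds$. Note that $\beta'=1$, so $\beta$
is squarefree.

\emph{There is no solution in $\bbk$.} Suppose that $\xi$ has a pole of order
$j\ge1$ at a finite place. If $j=1$, then $\xi'$ has a pole of order exactly
$2$, while $\beta^4\xi^4$ is regular or has a pole of order $4$. If $j\ge2$,
then $\beta^4\xi^4$ has a pole of order at least $4j-4$, and $\xi'$ has a
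pole of order at most $j+1<4j-4$. Both cases contradict \eqref{eq:diff}. So
$\xi$ is a polynomial. The left side of \eqref{eq:diff} is then $0$ or has
degree at least $16$.

\emph{There is a solution in every completion.} At a finite place put
$\xi=u^2+sv^2$. Equation \eqref{eq:diff} becomes
$v+\beta^2(u^4+s^2v^4)=1$. Over the residue field, take $v=1$ if $\beta$
vanishes, and otherwise take $v=0$ and $u^4=\beta^{-2}$. The solution lifts by
Hensel's lemma in the variable $v$. At the infinite place put
$\xi=1/\beta+s(v/\beta)^2$. Equation \eqref{eq:diff} becomes
$v+(s^2/\beta)v^4=1$. Since $s^2/\beta$ vanishes at infinity, Hensel's lemma
applies again.
\end{example}

\begin{remark}
Four variables is the smallest number for which a genus can contain two
classes. Indeed, if $\dim E\le3$, then either the generic member has corank at
most $1$, or $b=0$ and $w=0$.
\end{remark}

\end{document}
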